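\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\be}{\mathbf{E}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\eo}{E_{\omega}}
\newcommand{\hq}{\hat Q}
\newcommand{\tq}{\tilde Q}
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\R^d}
\newcommand{\cg}{\mathcal G}
\newcommand{\om}{\omega}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1:} {\it #2}}

\begin{document}

\begin{center}
{\Large\bf Necessary and sufficient conditions for strong disorder}\\[1mm]
{\Large\bf for the Brownian polymer in a Gaussian environment}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
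\end{center}

\begin{abstract}
We consider the Brownian directed polymer of Rovira and Tindel, in any dimension and for an arbitrary continuous spatial covariance $Q$. We show that its critical inverse temperature is at most twice the $L^2$ threshold. We also bound the gap between the annealed and quenched free energies from both sides, with universal constants, in terms of the top of the spectrum of $\Delta+\beta^2Q$. Consequently, a weak disorder phase exists if and only if an explicit double integral of the spectral measure is finite, and the two free energies agree at high temperature if and only if $Q$ satisfies a Hardy inequality. No positivity, isotropy or decay of $Q$ is required. The main tool is a monotonicity property of the moments of the partition function with respect to their order.
\end{abstract}

\section{Introduction}

Since the work of Imbrie and Spencer \cite{IS} and Bolthausen \cite{Bo}, the usual way to show that a random environment has little effect on a directed polymer has been to bound the second moment of the partition function. In the opposite direction, a large second moment could a priori be due to rare environments. Strong disorder is therefore usually proved by separate arguments, adapted to each model. The purpose of this paper is to show that, for a Brownian polymer in a Gaussian environment, the second moment also detects strong disorder, at the price of a factor $2$ in the temperature.

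The model is the one introduced by Rovira and Tindel \cite{RT}. It has three ingredients.
\begin{enumerate}
\item The polymer is a $d$-dimensional Brownian motion $\om$ started at $0$, with $d\ge1$. The corresponding expectation is $\eo$.

\item The environment is a centered Gaussian field $B$ on $\R_+\times\rd$, with law $\bp$ and covariance
$$
\be[B(t,x)B(s,y)]=(s\wedge t)\,Q(x-y),\qquad Q(x)=\int_{\rd}e^{i\xi\cdot x}\,\hq(d\xi).
$$
Our only standing assumption is that $\hq$ is a finite, nonzero, symmetric positive measure. In particular, $Q$ may change sign.

\item The energy $-H_t(\om)=\int_0^tB(ds,\om_s)$ is a centered Gaussian field indexed by paths, with covariance $\int_0^tQ(\om^1_s-\om^2_s)\,ds$. At inverse temperature $\beta$, the partition function and its normalized version are
$$
Z_t(\beta)=\eo\big[e^{-\beta H_t(\om)}\big],\qquad W_t(\beta)=Z_t(\beta)\,e^{-\beta^2Q(0)t/2}.
$$
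\end{enumerate}
The positive martingale $W_t$ has an almost sure limit $W_\infty$. One speaks of \emph{weak disorder} if $W_\infty>0$ a.s., and of \emph{strong disorder} if $W_\infty=0$ a.s. By \cite[Section 2]{RT}, the free energy $p(\beta)=\lim_t t^{-1}\be[\log Z_t]$ exists, and the gap
$$
\delta(\beta)=\frac{\beta^2Q(0)}2-p(\beta)=-\lim_{t\to\infty}\frac1t\be[\log W_t(\beta)]
$$
is nonnegative and vanishes under weak disorder. The case $\delta(\beta)>0$ is called \emph{very strong disorder}. We set
\begin{gather*}
\beta_c=\sup\{\beta\ge0;\ W_\infty(\beta)>0\text{ a.s.}\},\qquad
\bar\beta_c=\sup\{\beta\ge0;\ \delta(\beta)=0\},\\
\beta_2=\sup\{\beta\ge0;\ \sup\nolimits_t\be[W_t(\beta)^2]<\infty\}.
\end{gather*}

Rovira and Tindel proved that $\beta_c>0$ if $d\ge3$, $Q(x)=\tq(|x|)\ge0$ and $\int_0^\infty r\tq(r)\,dr<\infty$. Their criterion for strong disorder \cite[Theorem 4.1]{RT} gives $\beta_c=0$ when $Q(x)\asymp(1+|x|)^{-\vartheta}$ with $\vartheta<1$. For such power laws with $d\ge2$ and $\vartheta<2$, Lacoin \cite{La} showed that $\delta(\beta)\asymp\beta^{4/(2-\vartheta)}$ as $\beta\to0$. Cao, Rang and Wu \cite{CRW} recently treated the borderline exponents, as well as products of one-dimensional power laws. They found in particular that $\beta_c=0<\bar\beta_c$ if $d\ge3$ and $\vartheta=2$, whereas the two thresholds coincide for the usual lattice model \cite{JL}. For $Q(x)=(1+|x|^2)^{-\vartheta/2}$ with $d\ge3$ and $\vartheta>2$, Hong, Xiong and Xu \cite{HXX} proved that $\beta_2<\beta_c=\bar\beta_c$. On the lattice, Berger and Cottini \cite{BC} determined the asymptotics of $\log\delta(\beta)$ for critical correlations in dimension $2$. They also asked which condition on the correlations makes $\bar\beta_c$ vanish when $d\ge3$.

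These works concern particular families of nonnegative covariances. Our results hold for all covariances, and involve three deterministic quantities:
\begin{align*}
J(Q)&=\iint_{\rd\times\rd}\frac{\hq(d\xi)\,\hq(d\eta)}{|\xi|^2\,|\xi+\eta|^2}\qquad(\text{with }1/0=\infty),\\
\lambda(\beta)&=\sup\Big\{\beta^2\int Qf^2-\int|\nabla f|^2;\ f\in H^1(\rd),\ \|f\|_2=1\Big\},\\
\beta_*&=\max\Big\{\beta\ge0;\ \beta^2\int Qf^2\le\int|\nabla f|^2\text{ for all }f\in H^1(\rd)\Big\}.
\end{align*}
The following statements form our main result, Theorem \ref{main}.
\begin{itemize}
\item One always has $\beta_2\le\beta_c\le2\beta_2$ and $\beta_*\le\bar\beta_c\le2\beta_*$. Thus $\bar\beta_c>0$ if and only if $Q$ satisfies a Hardy inequality. This answers the question of \cite{BC} for the Brownian model.

\item A weak disorder phase exists if and only if $J(Q)<\infty$. For $Q\ge0$ this condition reads: $d\ge3$ and $\int Q(x)|x|^{2-d}dx<\infty$. Hence the sufficient condition of \cite{RT} is also necessary.

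\item For all $\beta>0$ and $0<\theta<1$,
$$
\frac{2(1-\theta)}{\theta^2}\,\lambda\Big(\frac{\theta\beta}2\Big)\le\delta(\beta)\le\frac12\lambda(\beta).
$$
For instance, $\frac32\lambda(\beta/3)\le\delta(\beta)\le\frac12\lambda(\beta)$. The free energy estimates of \cite{La,CRW} are thereby reduced to estimates on a Schr\"odinger operator.

\item If $J(Q)<\infty$ and $Q$ vanishes at infinity, then both $\beta_c$ and $\bar\beta_c$ lie in $[\beta_*,2\beta_*]$.
\end{itemize}
The strong disorder half of these statements comes from a single fact, Theorem \ref{mono}: for every $t$ and $\beta$, the function
\begin{equation}\label{intromono}
n\longmapsto\frac1{n-1}\log\be\big[W_{nt}(\beta/n)^n\big]
\end{equation}
of the real variable $n>0$ is nonincreasing.

Several earlier ideas enter the proofs.
\begin{enumerate}
\item To prove the monotonicity, we differentiate in $n$ and apply the logarithmic Sobolev inequality, as in Gross's proof of hypercontractivity \cite{Gr}. The difference is that we apply it under the size-biased law of the environment (see \cite{Bi} for size-biasing in polymer models). On translation invariant functions this law acts as a Gaussian measure, an observation in the spirit of Nishimori's gauge argument \cite{Ni}. The form of (\ref{intromono}) was suggested by the Hall--Post inequalities \cite{HP}, which compare $n$-body and two-body ground state energies for integer $n$. For two-dimensional lattice models, sharper links between the second moment and strong disorder were obtained in \cite{BC,BTZ}.

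\item For $Q\ge0$, the replica coupling of \cite{La} gives $\delta(\beta)\le\frac{e-1}2\lambda(\sqrt2\beta)$, see \cite[Section 2.3]{CRW}. Our improved upper bound is a direct application of a convexity theorem of Chen \cite{Ch}. Our estimates on the second moment rely on classical tools: Khas'minskii's lemma and gauge arguments \cite{CZ}, and the representation of an oscillating potential as a divergence, as in \cite{MV}.
\end{enumerate}

Some questions are left open. By \cite{HXX}, the factor $2$ cannot be replaced by $1$, but we do not know its optimal value. A formal continuation of the Hall--Post inequality to $n=1$ suggests $\sqrt2$. Because of this factor, our bounds do not yield exact constants such as those of \cite{BC}. We also do not know whether $J(Q)<\infty$ always implies $\beta_c=\bar\beta_c$.

Section 2 contains the moment inequalities. Section 3 deals with weak disorder. In Section 4 we treat strong disorder, complete the proof of the main theorem, and give examples.

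\section{Moments of the partition function}

In this section we compare the moments of $W_t$ of different orders. We then express the second moment in terms of $Q$.

\subsection{Gaussian preliminaries}

Throughout, $g$ is a standard Gaussian vector, and $\gamma_v$ is the centered Gaussian law on $\R^N$ with covariance $v\,\mathrm{Id}$. We quote two results. The first is the logarithmic Sobolev inequality of \cite{Gr}, after a translation and a rescaling.

\begin{proposition}\label{lsi}
Let $\pi$ be the law of $(g+h,y)$, where $h$ is a fixed vector and $y\sim\gamma_v$ is independent of $g$. If $F$ is smooth and $|F|+|\nabla F|$ grows at most linearly, then
$$
\pi(Fe^F)-\pi(e^F)\log\pi(e^F)\le\frac12\,\pi\Big(e^F\big(|\nabla_gF|^2+v|\nabla_yF|^2\big)\Big).
$$
\end{proposition}

The second is contained in \cite[Theorem 1]{Ch}; see also \cite{AC}.

\begin{proposition}\label{chen}
If $F$ is convex and Lipschitz, then $n\mapsto n^{-1}\log\be[e^{nF(g)}]$, extended by $\be[F(g)]$ at $n=0$, is convex on $[0,\infty)$.
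\end{proposition}

The next lemma will allow us to work in finite dimension.

\begin{lemma}\label{approx}
Let $G_k$, $1\le k\le\infty$, be jointly measurable centered Gaussian fields indexed by a probability space $(S,\mu)$, all with the same constant variance $\kappa$. Assume that the covariance of $G_k$ converges pointwise to that of $G_\infty$, and set $V_k=\int_Se^{G_k-\kappa/2}d\mu$. Then $\be[V_k^n]\to\be[V_\infty^n]$ for all $n>0$, and $\be[\log V_k]\to\be[\log V_\infty]$.
\end{lemma}

\begin{proof}
Sample $x_1,\dots,x_l$ independently from $\mu$, and set $V_{k,l}=l^{-1}\sum_{j\le l}e^{G_k(x_j)-\kappa/2}$. Conditioning on $G_k$ shows that the mean square of $V_{k,l}-V_k$ is at most $e^\kappa/l$, for all $k\le\infty$. Conditioning on the sample shows that $V_{k,l}\to V_{\infty,l}$ in law for fixed $l$. Hence $V_k\to V_\infty$ in law. By Jensen's inequality, $\be[V_k^r]\le e^{r(r-1)\kappa/2}$ for $r\ge1$ and for $r\le0$. This gives the required uniform integrability.
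\end{proof}

\subsection{Monotonicity in the order}

Fix $\xi_1,\dots,\xi_m\in\R^N$ and $a_1,\dots,a_m\ge0$. Define $\phi:\R^N\to\R^{2m}$ by
$$
\phi(x)=\big(a_j\cos(\xi_j\cdot x),\,a_j\sin(\xi_j\cdot x)\big)_{j\le m}.
$$
Then $g\cdot\phi(x)$ is a stationary Gaussian field, with covariance function
\begin{equation}\label{cosine}
K(x)=\sum_{j\le m}a_j^2\cos(\xi_j\cdot x).
\end{equation}
Write $\kappa=K(0)=|\phi(x)|^2$. For $n,s,v>0$, set
\begin{gather*}
V_{s,v}(g,y)=\int_{\R^N}\exp\Big(\sqrt s\,g\cdot\phi(y+x)-\frac{s\kappa}2\Big)\gamma_v(dx),\\
M(n,s,v)=\be\big[V_{s,v}(g,0)^n\big],\qquad
\Phi(n,s,v)=\frac{\log M(n,s,v)}{n-1}\quad(n\ne1).
\end{gather*}

\begin{proposition}\label{finite}
The function $n\mapsto\Phi(n,1/n,n)$ is nonincreasing on $(0,\infty)\setminus\{1\}$.
\end{proposition}

\begin{proof}
Write $V=V_{s,v}$. Uniformly in $y$, and locally uniformly in $(s,v)$, we have $|\log V|+|\nabla\log V|\le C(1+|g|)$, and the derivatives of $V$ of order at most two are bounded by $Ce^{C|g|}$. This justifies the differentiations and integrations by parts below.

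For $z\in\R^N$, let $O_z$ be the orthogonal map of $\R^{2m}$ which rotates the $j$-th plane by the angle $\xi_j\cdot z$. Then $\phi(x+z)=O_z\phi(x)$. Call a function $f(g,y)$ \emph{invariant} if
$$
f(O_zg,y+z)=f(g,y)\qquad\text{for all }g,y,z.
$$
The function $V$ is invariant, and hence so are $|\nabla_g\log V|^2$ and $|\nabla_y\log V|^2$. Fix $n\ne1$ and set
$$
D_1=\frac1M\be\big[V^n|\nabla_g\log V|^2\big],\qquad
D_2=\frac vM\be\big[V^n|\nabla_y\log V|^2\big].
$$
Here and below, functions under $\be$ are evaluated at $(g,0)$ unless otherwise indicated.

\step{1}{The derivatives in $s$ and $v$.}
Since $|\phi|^2=\kappa$, we have $\Delta_gV=s\kappa V$, and therefore $2s\,\partial_sV=g\cdot\nabla_gV-\Delta_gV$. Gaussian integration by parts gives
$$
s\,\partial_sM=\frac n2\be\big[\nabla_g(V^{n-1})\cdot\nabla_gV\big]=\frac{n(n-1)}2MD_1.
$$
By invariance, and because $O_{-y}g$ has the law of $g$, the quantity $\be[V(g,y)^n]$ does not depend on $y$. Its Laplacian in $y$ thus vanishes, that is,
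$$
\be\big[V^{n-1}\Delta_yV\big]=-(n-1)\,\be\big[V^{n-2}|\nabla_yV|^2\big].
$$
As $\partial_vV=\frac12\Delta_yV$, we get $v\,\partial_vM=-\frac{n(n-1)}2MD_2$. In terms of $\Phi$,
\begin{equation}\label{sv}
s\,\partial_s\Phi=\frac n2D_1,\qquad v\,\partial_v\Phi=-\frac n2D_2.
\end{equation}

\step{2}{The derivative in $n$.}
Let $\pi$ be the law of $(g+\sqrt s\,\phi(0),y)$, with $y\sim\gamma_v$ independent of $g$. Let $f$ be invariant, with $|f|\le Ce^{C|g|}$. Using the Cameron--Martin formula, then invariance, and finally the symmetries of $g$ and $\gamma_v$, we obtain
\begin{align}
\be[Vf]&=\int\be\big[f(g+\sqrt s\,\phi(x),0)\big]\gamma_v(dx)\nonumber\\
&=\int\be\big[f(O_{-x}g+\sqrt s\,\phi(0),-x)\big]\gamma_v(dx)=\pi(f).\label{gauge}
\end{align}
Apply Proposition \ref{lsi} to $F=(n-1)\log V$. All the functions integrated there are invariant, so (\ref{gauge}) turns the inequality into
$$
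(n-1)\,\partial_nM-M\log M\le\frac{(n-1)^2}2M(D_1+D_2).
$$
The left hand side equals $(n-1)^2M\,\partial_n\Phi$. Hence
\begin{equation}\label{dn}
\partial_n\Phi\le\frac12(D_1+D_2).
\end{equation}

\step{3}{Conclusion.}
Along the curve $s=1/n$, $v=n$, relations (\ref{sv}) and (\ref{dn}) give
$$
\frac d{dn}\Phi(n,1/n,n)=\partial_n\Phi-\frac sn\,\partial_s\Phi+\frac vn\,\partial_v\Phi
=\partial_n\Phi-\frac{D_1+D_2}2\le0
$$
for $n\ne1$. The function $n\mapsto\log M(n,1/n,n)$ is $C^1$ and vanishes at $n=1$. So $\Phi(n,1/n,n)$ extends continuously to $n=1$, and the monotonicity holds across this point.
\end{proof}

We now return to the polymer. For $n>0$, $n\ne1$, set
$$
R_n(t,\beta)=\frac1{n-1}\log\be[W_t(\beta)^n],\qquad U(t,\beta)=\be[W_t(\beta)^2].
$$

\begin{theorem}\label{mono}
For all $t,\beta>0$, the function $n\mapsto R_n(nt,\beta/n)$ is nonincreasing on $(0,\infty)\setminus\{1\}$. In particular, for $0<\theta<1$,
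\begin{equation}\label{frac}
\be[W_t(\beta)^\theta]\le U\Big(\frac{2t}\theta,\frac{\theta\beta}2\Big)^{-(1-\theta)}.
\end{equation}
Moreover,
\begin{equation}\label{logs}
\frac{1-\theta}\theta\log U\Big(\frac{2t}\theta,\frac{\theta\beta}2\Big)\le-\be[\log W_t(\beta)]\le\frac12\log U(t,\beta).
\end{equation}
\end{theorem}

\begin{proof}
Approximate $\hq$ weakly by finitely supported symmetric measures of the same mass. Their Fourier transforms $Q_k$ converge to $Q$ locally uniformly. Take $N=kd$ and, for $x=(x_1,\dots,x_k)\in(\rd)^k$, let
$$
K_k(x)=\frac{\beta^2t}k\sum_{j=1}^kQ_k\Big(\sqrt{t/k}\,(x_1+\dots+x_j)\Big).
$$
This function has the form (\ref{cosine}), with $\kappa=\beta^2tQ(0)$. Let $\phi_k$ and $V^{(k)}$ be the associated maps, and note that $\phi_k$ does not depend on $n$.

For a path $\om$, let $x(\om)\in\R^N$ have the components $\sqrt{k/t}\,(\om_{jt/k}-\om_{(j-1)t/k})$. Under the Wiener measure, $x(\om)$ has law $\gamma_1$. Therefore
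$$
V^{(k)}_{1/n,n}(g,0)=\eo\big[e^{G_k(\om)-\kappa/(2n)}\big],\qquad
G_k(\om)=n^{-1/2}\,g\cdot\phi_k\big(\sqrt n\,x(\om)\big).
$$
The field $G_k$ has variance $\kappa/n$. For continuous paths $\om^1,\om^2$, its covariance satisfies
$$
\frac{\beta^2t}{nk}\sum_{j=1}^kQ_k\big(\sqrt n(\om^1_{jt/k}-\om^2_{jt/k})\big)
\underset{k\to\infty}{\longrightarrow}
\frac{\beta^2}n\int_0^tQ\big(\sqrt n(\om^1_r-\om^2_r)\big)dr.
$$
The limit is the covariance of $G_\infty(\om)=-\frac\beta nH_{nt}(\sqrt n\,\om_{\cdot/n})$. Since $\sqrt n\,\om_{\cdot/n}$ is a Brownian motion, $\eo[e^{G_\infty-\kappa/(2n)}]=W_{nt}(\beta/n)$. By Lemma \ref{approx}, the function $n\mapsto R_n(nt,\beta/n)$ is a pointwise limit of functions to which Proposition \ref{finite} applies. It is thus nonincreasing.

Replace $(t,\beta)$ by $(t/\theta,\theta\beta)$ and compare $n=\theta$ with $n=2$. This gives $R_\theta(t,\beta)\ge R_2(2t/\theta,\theta\beta/2)$, which is (\ref{frac}). The first inequality in (\ref{logs}) follows, because $\be[\log W_t]\le\theta^{-1}\log\be[W_t^\theta]$.

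Finally, $F=\log V^{(k)}_{1,1}(\cdot,0)$ is convex and Lipschitz. Proposition \ref{chen}, used at the points $0$, $1$ and $2$, yields
$$
0=\log\be[e^F]\le\frac12\be[F]+\frac14\log\be[e^{2F}].
$$
Letting $k\to\infty$ with Lemma \ref{approx}, we obtain the second inequality in (\ref{logs}).
\end{proof}

If $Q$ is constant, then $R_n(t,\beta)=n\beta^2Q(0)t/2$. In that case (\ref{frac}) and the second bound in (\ref{logs}) are equalities.

\subsection{The second moment}

The difference $X=\om^1-\om^2$ of two independent Brownian motions has generator $\Delta$. We write $E_x$ for the expectation when $X_0=x$, $P_t$ for the semigroup of $X$, and $\cg f=\int_0^\infty P_tf\,dt$ for $f\ge0$. For a bounded continuous function $q$, set
$$
A_t(q)=\int_0^tq(X_s)\,ds,\qquad T^q_tf(x)=E_x\big[e^{A_t(q)}f(X_t)\big].
$$
By the Feynman--Kac formula, $T^q_t=e^{t(\Delta+q)}$ on $L^2(\rd)$. Its norm is $e^{t\Lambda(q)}$, where $\Lambda(q)$ is the supremum of $\int qf^2-\int|\nabla f|^2$ over $f\in H^1$ with $\|f\|_2=1$. The kernel of $T_t^q$ is positive and symmetric, so the Schur test gives
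\begin{equation}\label{schur}
e^{t\Lambda(q)}\le\sup_xE_x\big[e^{A_t(q)}\big].
\end{equation}
Note that $\lambda(\beta)=\Lambda(\beta^2Q)$. Integrating out the environment shows that $U(t,\beta)=E_0[e^{\beta^2A_t(Q)}]$. We also set
$$
I(Q)=\int_{\rd}|\xi|^{-2}\,\hq(d\xi).
$$

\begin{lemma}\label{second}
\begin{enumerate}
\item $U(t,\beta)$ is nondecreasing in $t$ and in $\beta$, and $\lim_tU(t,\beta)\ge\beta^4J(Q)$. Furthermore, $I(Q)^2\le2J(Q)$.
\item $U(t,\beta)\ge e^{t\lambda(\beta)}$ and $\lim_tt^{-1}\log U(t,\beta)=\lambda(\beta)$.
\item $\lambda(\beta)=0$ for $\beta\le\beta_*$, $\lambda(\beta)>0$ for $\beta>\beta_*$, and $\beta_2\le\beta_*<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sigma_j=\xi_j+\dots+\xi_k$. The Fourier representation of $Q$ and the independence of the increments of $X$ give
$$
\frac{E_x[A_t(Q)^k]}{k!}=\int\hq^{\otimes k}(d\xi)\,e^{i\sigma_1\cdot x}
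\int_{\substack{\tau_1,\dots,\tau_k>0\\ \tau_1+\dots+\tau_k<t}}\ \prod_{j=1}^ke^{-\tau_j|\sigma_j|^2}\,d\tau.
$$
At $x=0$ this expression is nonnegative and nondecreasing in $t$. Its limit is $I(Q)$ for $k=1$, and $J(Q)$ for $k=2$. The first point follows by expanding the exponential, and from $E_0[A_t(Q)]^2\le E_0[A_t(Q)^2]$.

The same formula shows that $|E_x[A_t(Q)^k]|\le E_0[A_t(Q)^k]$. Hence, for $q=\beta^2Q$, the supremum in (\ref{schur}) is attained at $x=0$, and $U(t,\beta)\ge e^{t\lambda(\beta)}$. Conversely, let $f_t$ be the indicator of $\{|x|\le t^2\}$, with $t\ge1$. Then
\begin{align*}
U(t,\beta)&\le e^{\|q\|_\infty}P_1T^q_{t-1}f_t(0)+e^{t\|q\|_\infty}E_0[1-f_t(X_t)]\\
&\le Ct^de^{t\lambda(\beta)}+Ce^{Ct-ct^3},
\end{align*}
since $P_1$ is bounded from $L^2$ to $L^\infty$. This proves the second point.

As $U\ge1$, we obtain $\lambda\ge0$. By definition, $\lambda(\beta)\le0$ exactly when $\beta\le\beta_*$, and $\beta_*$ is finite because $Q>0$ near the origin. For $\beta>\beta_*$ the function $U(\cdot,\beta)$ is unbounded, whence $\beta_2\le\beta_*$.
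\end{proof}

\section{The weak disorder regime}

By Lemma \ref{second}, the following condition is necessary for $\beta_2>0$:
\begin{itemize}
\item[{\bf (J)}] $J(Q)<\infty$.
\end{itemize}
We show here that it is also sufficient. We then identify $\beta_2$ when $Q$ vanishes at infinity, and simplify (J) when $Q\ge0$. Since $Q$ may oscillate, we begin with a version of Khas'minskii's lemma which takes cancellations into account.

\begin{lemma}\label{khas}
Let $w\in C^2_b(\rd)$, $q=-\Delta w$ and $\rho(w)=\|\cg(|\nabla w|^2)\|_\infty$. If $b\in\R$ and $4b^2\rho(w)<1$, then
$$
\sup_{x,t}E_x\big[e^{bA_t(q)}\big]<\infty,\qquad\text{and}\qquad
b\int qf^2\le\int|\nabla f|^2\quad\text{for all }f\in H^1.
$$
\end{lemma}

\begin{proof}
By It\^o's formula, $A_t(q)=w(X_0)-w(X_t)+Y_t$, where $Y$ is a martingale with $[Y]_t=2A_t(|\nabla w|^2)$. The Markov property gives $E_x[A_t(|\nabla w|^2)^k]\le k!\,\rho(w)^k$. Since $e^{2bY_t-2b^2[Y]_t}$ has mean one, the Cauchy--Schwarz inequality yields
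$$
E_x\big[e^{bY_t}\big]\le E_x\big[e^{2b^2[Y]_t}\big]^{1/2}\le\big(1-4b^2\rho(w)\big)^{-1/2}.
$$
This proves the first claim, as $w$ is bounded. By (\ref{schur}) we get $\Lambda(bq)\le0$, which is the second claim.
\end{proof}

\begin{proposition}\label{weak}
Weak disorder holds for every $\beta<\beta_2$. Under (J), we have $\beta_2\ge(4J(Q))^{-1/4}$.
\end{proposition}

\begin{proof}
If $\beta<\beta_2$, then $-\be[\log W_t]$ is bounded by (\ref{logs}), while $\be[\log^+W_t]\le1$. Fatou's lemma gives $\be[\log^-W_\infty]<\infty$, so that $W_\infty>0$ a.s.

Assume (J). Then $I(Q)<\infty$ by Lemma \ref{second}, and
\begin{equation}\label{defu}
u(x)=\int_{\rd}e^{i\xi\cdot x}|\xi|^{-2}\,\hq(d\xi)
\end{equation}
is a real function in $C_b^2$ with $-\Delta u=Q$. From $|\nabla u|^2=uQ+\frac12\Delta(u^2)$ we deduce
$$
\int_0^tP_s(|\nabla u|^2)\,ds=\int_0^tP_s(uQ)\,ds+\frac12\big(P_t(u^2)-u^2\big).
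$$
Under (J), the set $\{\xi+\eta=0\}$ is $\hq\otimes\hq$-negligible. Writing $uQ$ and $u^2$ as double Fourier integrals, we find by dominated convergence that $P_t(u^2)\to0$ and
\begin{equation}\label{green}
\cg(|\nabla u|^2)(x)=\iint\frac{e^{i(\xi+\eta)\cdot x}}{|\xi|^2|\xi+\eta|^2}\,\hq(d\xi)\hq(d\eta)-\frac12u(x)^2.
\end{equation}
Thus $\rho(u)\le J(Q)$, and it remains to apply Lemma \ref{khas} with $w=u$ and $b=\beta^2$.
\end{proof}

\begin{proposition}\label{equal}
If (J) holds and $Q(x)\to0$ as $|x|\to\infty$, then $\beta_2=\beta_*$.
\end{proposition}

\begin{proof}
In view of Lemma \ref{second}, we have to bound $E_0[e^{bA_t(Q)}]$ uniformly in $t$, for $0<b<\beta_*^2$. By (\ref{green}), the nonzero continuous function $|\nabla u|^2$ has a finite potential. So $X$ is transient and $d\ge3$.

\step{1}{Decomposition of $Q$.}
Suppose that the Fourier transform of a finite positive measure $\mu$ vanishes at infinity. Then so does that of $h\mu$, for any $h\in L^1(\mu)$. Indeed, this is clear for trigonometric polynomials $h$, and these are dense in $L^1(\mu)$. Taking $\mu=\hq$, we see that $u$ vanishes at infinity. The double integral in (\ref{green}) is the Fourier transform of a finite measure which is absolutely continuous with respect to $\hq*\hq$, and the transform of $\hq*\hq$ is $Q^2$. Hence $\cg(|\nabla u|^2)\in C_0(\rd)$.

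The functions $\cg(|\nabla u|^2\1_{\{|x|\le r\}})$ also belong to $C_0(\rd)$, and increase to $\cg(|\nabla u|^2)$ as $r\to\infty$. By Dini's theorem, the convergence is uniform. Let $\chi\in C_c^\infty(\rd;[0,1])$ be equal to $1$ on the unit ball, and set $\chi_r=\chi(\cdot/r)$ and $w_r=(1-\chi_r)u$. By scaling, $\rho(\chi_r)=\rho(\chi)<\infty$. Therefore
$$
\rho(w_r)\le2\big\|\cg(|\nabla u|^2\1_{\{|x|>r\}})\big\|_\infty+2\rho(\chi)\sup_{|x|\ge r}u(x)^2\underset{r\to\infty}{\longrightarrow}0.
$$
Write $Q=q_1+q_2$, where $q_1=-\Delta(\chi_ru)$ has compact support and $q_2=-\Delta w_r$.

Fix $b<b_1<b_2<\beta_*^2$. Choose $r$ so large that Lemma \ref{khas} applies to $w_r$ with both parameters
$$
c_1=\frac b{1-b/b_1}\qquad\text{and}\qquad c_2=-\frac{b_2}{1-b_2/\beta_*^2}.
$$
The function $b_2q_1$ is a convex combination of $\beta_*^2Q$ and $c_2q_2$, so that
\begin{equation}\label{sub}
b_2\int q_1f^2\le\int|\nabla f|^2,\qquad f\in H^1.
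\end{equation}
By H\"older's inequality,
$$
E_0\big[e^{bA_t(Q)}\big]\le E_0\big[e^{b_1A_t(q_1)}\big]^{b/b_1}E_0\big[e^{c_1A_t(q_2)}\big]^{1-b/b_1},
$$
and the last factor is bounded in $t$.

\step{2}{The compactly supported part.}
Set $q=b_1q_1$ and $L=-\Delta-q$. By (\ref{sub}), $L\ge\varepsilon(-\Delta)$ in the sense of forms, with $\varepsilon=1-b_1/b_2$. The function
$$
h_t=T^q_t1-1=\int_0^te^{-sL}q\,ds
$$
belongs to $H^2$. Since $L\ge0$, the spectral theorem gives $\int h_tLh_t\le\int qh_t$. Together with the Sobolev inequality, this yields
$$
c\,\|h_t\|_{2d/(d-2)}^2\le\varepsilon\|\nabla h_t\|_2^2\le\|q\|_{2d/(d+2)}\|h_t\|_{2d/(d-2)}.
$$
So $h_t$ is bounded in $L^{2d/(d-2)}$. It follows that
$$
E_0\big[e^{A_{t+1}(q)}\big]=T_1^q(1+h_t)(0)\le e^{\|q\|_\infty}P_1(1+h_t)(0)
$$
is bounded in $t$, as required.
\end{proof}

\begin{proposition}\label{positive}
If $Q\ge0$, then (J) holds if and only if
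$$
d\ge3\qquad\text{and}\qquad\int_{\rd}Q(x)|x|^{2-d}\,dx<\infty.
$$
\end{proposition}

\begin{proof}
Since $I(Q)=\cg Q(0)$, the stated condition means that $I(Q)<\infty$. This follows from (J) by Lemma \ref{second}. Conversely, if $I(Q)<\infty$, then (\ref{defu}) defines a function $u\le I(Q)$, and
$$
J(Q)=\int_0^\infty P_s(uQ)(0)\,ds\le I(Q)\,\cg Q(0)=I(Q)^2.
$$
Hence (J) holds.
\end{proof}

\section{The strong disorder regime}

Inequality (\ref{frac}) converts any growth of the second moment into decay of the partition function. Combined with the previous section, it gives our main result.

\begin{theorem}\label{main}
Let $d\ge1$, and let $Q$ be any nonzero continuous covariance function on $\rd$.
\begin{enumerate}
\item Weak disorder holds for $\beta<\beta_2$, and strong disorder holds for $\beta>2\beta_2$. Thus $\beta_2\le\beta_c\le2\beta_2$.

\item If $J(Q)=\infty$, strong disorder holds for every $\beta>0$. If $J(Q)<\infty$, weak disorder holds for $\beta<(4J(Q))^{-1/4}$.

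\item For all $\beta,t>0$ and $0<\theta<1$,
\begin{equation}\label{expdecay}
\be[W_t(\beta)^\theta]\le\exp\Big(-\frac{2(1-\theta)}\theta\,\lambda\Big(\frac{\theta\beta}2\Big)\,t\Big)
\end{equation}
and
\begin{equation}\label{gap}
\frac{2(1-\theta)}{\theta^2}\,\lambda\Big(\frac{\theta\beta}2\Big)\le\frac{\beta^2Q(0)}2-p(\beta)\le\frac12\lambda(\beta).
\end{equation}
Thus $\beta_*\le\bar\beta_c\le2\beta_*$.

\item If $J(Q)<\infty$ and $Q$ vanishes at infinity, then $\beta_*\le\beta_c\le\bar\beta_c\le2\beta_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
The assertions on weak disorder are those of Proposition \ref{weak}. If $\beta>2\beta_2$, choose $\theta<1$ such that $\theta\beta/2>\beta_2$. Then $U(t,\theta\beta/2)$ increases to infinity with $t$. By Fatou's lemma and (\ref{frac}),
$$
\be[W_\infty(\beta)^\theta]\le\liminf_{t\to\infty}\be[W_t(\beta)^\theta]=0.
$$
This proves the first point. If $J(Q)=\infty$, then $\beta_2=0$ by Lemma \ref{second}, and the second point follows.

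Inserting the second point of Lemma \ref{second} into (\ref{frac}) and (\ref{logs}) gives (\ref{expdecay}) and (\ref{gap}). The right hand side of (\ref{gap}) vanishes for $\beta\le\beta_*$. For $\beta>2\beta_*$, its left hand side is positive when $\theta$ is close to $1$. This proves the third point.

The last point follows from the first and third, from Proposition \ref{equal}, and from $\beta_c\le\bar\beta_c$.
\end{proof}

Theorem \ref{mono} also shows that moments of order larger than one stay bounded at every $\beta<\beta_c$.

\begin{corollary}
If $0<\beta<\beta_c$ and $1<n<\beta_c/\beta$, then $\sup_t\be[W_t(\beta)^n]<\infty$.
\end{corollary}

\begin{proof}
Choose $\beta_0>n\beta$ at which weak disorder holds, and set $\theta=n\beta/\beta_0<1$. By Theorem \ref{mono}, and since $W_t^\theta$ is a positive supermartingale,
$$
R_n(t,\beta)\le R_\theta(\theta t/n,\beta_0)\le-\frac1{1-\theta}\log\be[W_\infty(\beta_0)^\theta].
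$$
The right hand side is finite and does not depend on $t$.
\end{proof}

The criteria become fully explicit in low dimension, and in the radial setting of \cite{RT}.

\begin{corollary}
\begin{enumerate}
\item If $d\le2$, then $\delta(\beta)>0$ for every $Q$ and every $\beta>0$.
\item Let $d\ge3$ and $Q(x)=\tq(|x|)\ge0$, and set $S=\sup_{r>0}r^{2-d}\int_0^r\tq(s)s^{d-1}ds$. Then
$$
\beta_c>0\iff\int_0^\infty r\tq(r)\,dr<\infty,\qquad\text{and}\qquad
\frac{d-2}{4S}\le\bar\beta_c^{\,2}\le\frac{4(d-2)}S.
$$
In particular, $\bar\beta_c>0$ if and only if $S<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
For a real $f\in H^1$, let $f^\sharp$ be the real function whose Fourier transform is $|\hat f|$. Then $\|\nabla f^\sharp\|_2=\|\nabla f\|_2$, and $|\int Qf^2|\le\int Q(f^\sharp)^2$ because $\hq\ge0$. Hence $\beta_*^2|\int Qf^2|\le\|\nabla f\|_2^2$. By polarization,
$$
\beta_*^2\Big|\int Qfh\Big|\le\|\nabla f\|_2\|\nabla h\|_2,\qquad f,h\in H^1.
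$$
Take $f\in C_c^\infty$ with $\int Qf\ne0$. If $d\le2$, we can choose $h=1$ on the support of $f$ with $\|\nabla h\|_2$ arbitrarily small. So $\beta_*=0$, and Theorem \ref{main} gives the first point.

In the second point, the criterion for $\beta_c$ follows from Theorem \ref{main} and Proposition \ref{positive}. The weighted Hardy inequality of \cite{Mu} states that
$$
\int_0^\infty f(r)^2\tq(r)r^{d-1}dr\le\frac{4S}{d-2}\int_0^\infty f'(r)^2r^{d-1}dr
$$
for all $f\in C_c^1([0,\infty))$. Applying it along each ray gives $\beta_*^2\ge(d-2)/(4S)$. The test functions $(\max(|x|,r)^{2-d}-l^{2-d})_+$, with $l\to\infty$, give $\beta_*^2\le(d-2)/S$. We conclude with $\beta_*\le\bar\beta_c\le2\beta_*$.
\end{proof}

We finish with two examples. The first describes the whole logarithmic window around the critical decay. The case $a=0$ is due to \cite{CRW}.

\begin{example}
Let $d\ge3$, $a\in\R$ and $Q(x)\asymp(1+|x|)^{-2}\log^a(e+|x|)$.
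\begin{enumerate}
\item If $a<-1$, then $\beta_c>0$.
\item If $-1\le a\le0$, then $\beta_c=0<\bar\beta_c$.
\item If $a>0$, then $\bar\beta_c=0$, and $-\log\delta(\beta)\asymp\beta^{-2/a}$ as $\beta\to0$.
\end{enumerate}
\end{example}

\begin{proof}
Such covariances exist: take $Q(x)=\int_e^\infty e^{-|x|^2/r^2}r^{-3}(\log r)^a\,dr$. By Proposition \ref{positive}, (J) holds exactly when $a<-1$. For $a\le0$, the classical Hardy inequality
\begin{equation}\label{hardy}
\frac{(d-2)^2}4\int\frac{f^2}{|x|^2}\le\int|\nabla f|^2
\end{equation}
shows that $\beta_*>0$. This gives the first two points.

Let $a>0$ and let $\beta$ be small. Take $r=\exp(c\beta^{-2/a})$ with $c$ small. Then $\beta^2Q(x)\le(d-2)^2/(4|x|^2)$ for $|x|\le r$, and $\beta^2Q(x)\le1/r$ for $|x|>r$. By (\ref{hardy}), $\lambda(\beta)\le1/r$. For the lower bound, use the test function $l^{-d/2}f(\cdot/l)$, where $f$ is smooth, supported in $\{1\le|x|\le2\}$, and $\|f\|_2=1$. We get
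$$
\lambda(\beta)\ge\big(c_1\beta^2\log^al-c_2\big)\,l^{-2}\ge l^{-2}
$$
for $l=\exp(C\beta^{-2/a})$ with $C$ large. Thus $\beta_*=0$ and $-\log\lambda(\beta)\asymp\beta^{-2/a}$, and the third point follows from (\ref{gap}).
\end{proof}

The second example shows that, for covariances of variable sign, (J) can be replaced neither by $I(Q)<\infty$ nor by $\int|Q(x)||x|^{2-d}dx<\infty$.

\begin{example}
Let $\hq$ be the uniform probability measure on the unit sphere of $\rd$, so that $I(Q)=1$. If $d=3$, then $\beta_c=0<\bar\beta_c$. If $d\ge4$, then $\beta_c>0$, although for $d=4$ the oscillations of $Q$ decay only like $|x|^{-3/2}$.
\end{example}

\begin{proof}
For any unit vector $\xi$, we have $J(Q)=\int|\xi+\eta|^{-2}\hq(d\eta)$. The sphere has dimension $d-1$, so this integral is finite exactly when $d\ge4$. This gives the claims on $\beta_c$.

If $d=3$, then $Q(x)=\sin|x|/|x|$ satisfies $Q=-\Delta Q$ and $|\nabla Q(x)|\le2/|x|$. For $f\in C_c^\infty$, integration by parts and (\ref{hardy}) give
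$$
\int Qf^2=2\int f\,\nabla Q\cdot\nabla f\le4\,\big\|f/|x|\big\|_2\,\|\nabla f\|_2\le8\,\|\nabla f\|_2^2.
$$
Hence $\bar\beta_c\ge\beta_*\ge8^{-1/2}$.
\end{proof}

\end{document}
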